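\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\hh}{\mathit{hh}}
\newcommand{\lra}{\longrightarrow}

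\title{Hirzebruch's problem for Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the numbers $\dim H^q(X, \Lambda^p T_X)$, which refine the dimensions of the Hochschild cohomology groups of a smooth complex projective variety $X$. In every dimension, we find all universal linear relations between these numbers and the Hodge numbers, and we determine which linear combinations are birational invariants and which are deformation invariants. From dimension three on, we also determine which are oriented homeomorphism or diffeomorphism invariants. In particular, apart from Serre duality, the geometric form of Happel's trace formula is the only linear relation between the dimensions of Hochschild homology and cohomology of varieties of dimension at least two.
\end{abstract}

\section{Introduction}

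Throughout, a \emph{variety} is a smooth connected projective variety over $\C$. By the Hochschild-Kostant-Rosenberg theorem \cite{swan, yekutieli, caldararu}, the Hochschild homology and cohomology of a variety $X$ decompose as
$$HH_j(X) \cong \bigoplus_{p-q = j} H^q(X, \Omega^p_X), \qquad HH^i(X) \cong \bigoplus_{p+q = i} H^q(X, \Lambda^p T_X).$$
An $n$-dimensional variety thus comes with two square tables of integers, the \emph{Hodge numbers} $h^{p,q} = \dim H^q(X, \Omega^p_X)$ and the \emph{polyvector numbers} $t^{p,q} = \dim H^q(X, \Lambda^p T_X)$, for $0 \leq p, q \leq n$.

The linear algebra of the first table is completely understood. In 1954, Hirzebruch asked which linear combinations of Hodge and Chern numbers are topological invariants \cite[Problem 31]{hirzebruch}. Kotschick answered the question for Chern numbers \cite{kotschick}, and Kotschick and Schreieder answered it in general \cite{KS}. They also found all linear relations between Hodge numbers and all birationally invariant combinations. Much less is known about the second table. It has been computed for particular classes of varieties, for instance for Fano threefolds by Belmans, Fatighenti and Tanturri \cite{BFT}. It differs from the first in two respects:
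\begin{enumerate}
\item It has no symmetries, since Serre duality leads out of the table.
\item Its entries jump in families, and no universal additive formula in terms of the centre describes their change under a blow-up.
\end{enumerate}
The aim of this paper is to solve Hirzebruch's problem and its companions for the two tables together. As far as we know, these questions have not been treated for Hochschild cohomology before. We follow the method of \cite{KS}, in which tables are multiplied by means of the K\"unneth formula and each kind of invariant is the annihilator of an ideal. The new work lies in identifying these ideals on the polyvector side, where the jumps in (2) supply most of the generators.

In \S \ref{partables}, we check that the following relations hold for all $n$-dimensional varieties:
\begin{gather}
h^{p,q} = h^{q,p} = h^{n-p,n-q}, \tag{R1} \label{R1}\\
t^{0,q} = h^{0,q}, \tag{R2} \label{R2}\\
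\sum_{p,q} (-1)^{p+q}\, t^{p,q} = (-1)^n \sum_{p,q} (-1)^{p+q}\, h^{p,q}, \tag{R3} \label{R3}\\
\sum_{p,q} (-1)^{p+q} (2p-n)\, t^{p,q} = (-1)^n \sum_{p,q} (-1)^{p+q} \big(3(2p-n)^2 - n\big)\, h^{p,q}. \tag{R4} \label{R4}
\end{gather}
Here \eqref{R3} is the geometric counterpart of Happel's trace formula \cite{happel}, and \eqref{R4} is a companion of the identity of Libgober and Wood \cite{LW}. After constructing the necessary examples in \S \ref{pargen}, we show in \S \ref{parrel} that the list is complete.

\begin{theorem}\label{thmrel}
Let $n \geq 1$. Every rational linear relation between the Hodge and polyvector numbers of $n$-dimensional varieties is a linear combination of \eqref{R1}--\eqref{R4}. For $n \geq 4$, the $(n+1)^2$ polyvector numbers are linearly independent.
\end{theorem}

An integral version, Theorem \ref{thmint}, says that the only further linear congruences are those between the Euler characteristics $\chi(\Omega^p_X)$ and $\chi(\Lambda^p T_X)$.

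In \S \ref{parinv} we turn to invariants. Linear combinations have rational coefficients and are considered as functions on $n$-dimensional varieties. Deformation equivalence is the equivalence relation generated by smooth projective families over connected bases. Note that $t^{n,n}$ is the second plurigenus $\dim H^0(X, K_X^{\otimes 2})$.

\begin{theorem}\label{thminv}
Let $L$ be a linear combination of the Hodge and polyvector numbers of $n$-dimensional varieties, with $n \geq 1$.
\begin{enumerate}
\item $L$ is a birational invariant if and only if it is a combination of the numbers $h^{0,q}$ and $t^{p,n}$.
\item $L$ is a deformation invariant if and only if it is a combination of the Hodge numbers, the Euler characteristics $\chi(\Lambda^p T_X)$ and $t^{n,n}$.
\item Suppose $n \geq 3$. Then $L$ is an oriented diffeomorphism invariant if and only if it is an oriented homeomorphism invariant, if and only if it is a combination of the Betti numbers, the signature and, for $n = 4$ only, the remaining Pontryagin numbers.
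\end{enumerate}
\end{theorem}

In the final section \S \ref{parhoch}, we specialize to the derived invariants $\hh_j = \dim HH_j(X)$ and $\hh^i = \dim HH^i(X)$. All our results concern linear combinations. We do not determine which tables come from a single variety, and Remark \ref{remnonlin} shows that there are nonlinear constraints.

\section{Hodge and polyvector tables}\label{partables}

In this section we encode both tables as polynomials and introduce the ideals to be computed. We recall what we need from \cite{KS}, and we derive \eqref{R3} and \eqref{R4} from the Riemann-Roch theorem.

\subsection{Polynomials}\label{parpol}
Let $P_{a,b} \subseteq \Q[x,y]$ be the space of polynomials of degree at most $a$ in $x$ and at most $b$ in $y$. It is zero if $a$ or $b$ is negative. Put $P_m = P_{m,m}$, and let $P_m^- \subseteq P_m$ consist of the polynomials in which $x^m y^m$ has coefficient zero. We use the abbreviations
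$$w = 1+y, \qquad u = 1+3x.$$
For a variety $X$ of dimension $n$, we put
$$h(X) = \sum_{p,q} h^{p,q} x^p y^q, \qquad t(X) = \sum_{p,q} t^{p,q} x^p y^q, \qquad r(X) = (h(X), t(X)).$$
Both polynomials are multiplicative for products of varieties. Putting $y = -1$ yields the generating polynomials of the Euler characteristics $\chi(\Omega^p_X)$ and $\chi(\Lambda^p T_X)$.

Let $\cH_n \subseteq P_n$ be the subspace defined by \eqref{R1}. Let $\cR_n \subseteq \cH_n \oplus P_n$ be the span of all $r(X)$ with $\dim X = n$, and let $\Bir_n \subseteq \cR_n$ be the span of the differences $r(X) - r(X')$ with $X$ and $X'$ birational. We need four subspaces of $P_n$:
\begin{itemize}
\item $\cT_n$ is the span of all $t(X)$;
\item $\cK_n = \{ f \,\,|\,\, (0,f) \in \cR_n\}$;
\item $\cB_n = \{ f \,\,|\,\, (0,f) \in \Bir_n\}$;
\item $\cD_n$ is the span of the differences $t(X) - t(X')$ with $X$ and $X'$ deformation equivalent.
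\end{itemize}
Since Hodge numbers are constant in families, both $\cB_n$ and $\cD_n$ lie in $\cK_n$. Taking products with a fixed variety, we see that
\begin{equation}\label{eqideal}
\cK_a \cT_b \subseteq \cK_{a+b}, \qquad \cB_a \cT_b \subseteq \cB_{a+b}, \qquad \cD_a \cT_b \subseteq \cD_{a+b}.
\end{equation}
The lattices $P_n^{\Z}$ and $\cH_n^{\Z}$ consist of the polynomials with integer coefficients. We define $\cR_n^{\Z}$, $\cT_n^{\Z}$ and $\cK_n^{\Z}$ as above, using integer combinations of varieties. The first inclusion in \eqref{eqideal} then holds integrally.

\subsection{The Hodge ring}\label{parhodge}
Put $\alpha = 1+xy$, $\beta = x+y$ and $\gamma = xy$.

\begin{theorem}[Kotschick and Schreieder \cite{KS}]\label{thmKS}
\begin{enumerate}
\item The products $\alpha^i \beta^j \gamma^k$ with $i + j + 2k = n$ form a basis of $\cH_n^{\Z}$.
\item If a rational linear combination of the Hodge and Chern numbers of $n$-dimensional varieties is an oriented diffeomorphism invariant, then as a function it equals a combination of Betti and Pontryagin numbers.
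\end{enumerate}
\end{theorem}

For an elliptic curve $E$, we have $h(\PP^1) = \alpha$, $h(E) = \alpha + \beta$ and $h(\PP^2) = \alpha^2 - \gamma$. Hence $\cR_n^{\Z} \lra \cH_n^{\Z}$ is surjective. We also use the following two consequences of (1), both over $\Z$ and over $\Q$.
\begin{enumerate}
\item[(i)] We have $h(0,y) = 0$ if and only if $h \in \gamma \cH_{n-2}$. Indeed, $x = 0$ sends $\alpha, \beta, \gamma$ to $1, y, 0$.
\item[(ii)] We have $h(x,-1) = 0$ if and only if $h \in (\alpha + \beta) \cH_{n-1}$. Indeed, $y = -1$ sends $\alpha + \beta, \alpha, \gamma$ to $0, 1-x, -x$, and the polynomials $(1-x)^{n-2k}x^k$ are linearly independent.
\end{enumerate}

\subsection{Riemann-Roch}

\begin{proposition}\label{propRR}
The relations \eqref{R1}--\eqref{R4} hold for every variety of dimension $n \geq 1$.
\end{proposition}

\begin{proof}
Only \eqref{R3} and \eqref{R4} need proof. Let $\xi_1, \dots, \xi_n$ be the Chern roots of $T_X$ and put
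$$\Theta(z) = \prod_{i} \xi_i\, \frac{\sinh((\xi_i + z)/2)}{\sinh(\xi_i/2)} = \prod_i \Big( \xi_i \cosh\frac{z}{2} + \xi_i \coth\frac{\xi_i}{2} \sinh\frac{z}{2} \Big).$$
By the Hirzebruch-Riemann-Roch theorem,
\begin{align*}
\sum_p (-1)^p \chi(\Omega^p_X)\, e^{(n/2 - p)z} &= \int_X \Theta(z),\\
\sum_p (-1)^p \chi(\Lambda^p T_X)\, e^{(p - n/2)z} &= (-1)^n \int_X e^{c_1} \Theta(z).
\end{align*}
Using $\xi \coth(\xi/2) = 2 + \xi^2/6 + \dots$, we find
$$\int_X \Theta = c_n + \Big( \frac{n c_n}{24} + \frac{c_1 c_{n-1}}{12} \Big) z^2 + O(z^3), \qquad \int_X e^{c_1} \Theta = c_n + c_1 c_{n-1} z + O(z^2).$$
The first expansion is the identity from \cite{LW}. The constant terms give \eqref{R3}, and the next terms show that both sides of \eqref{R4} equal $(-1)^n\, 2 c_1 c_{n-1}$.
\end{proof}

A pair $(0,f)$ with $f \in P_n$ satisfies \eqref{R1}--\eqref{R4} if and only if $f(0,y) = 0$ and $f(x,-1)$ is divisible by $(1+x)^2$. These polynomials $f$ form the space
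$$\cN_n = xw P_{n-1} \oplus x(1+x)^2 P_{n-3,0}.$$
By Proposition \ref{propRR}, we have $\cK_n \subseteq \cN_n$.

\begin{lemma}\label{lemupper}
We have $\cD_n \subseteq xw P_{n-1}^-$.
\end{lemma}

\begin{proof}
The numbers $t^{0,q}$ and $\chi(\Lambda^p T_X)$ are deformation invariants, so every element of $\cD_n$ is divisible by $x$ and by $w$. The coefficient $t^{n,n}$ of $x^ny^n$ is a deformation invariant by Siu's theorem on the invariance of plurigenera in smooth projective families \cite{siu}.
\end{proof}

\section{Generators}\label{pargen}

In this section we construct elements of $\cK_n$, $\cB_n$ and $\cD_n$. In \S \ref{parex} we collect examples in dimension at most four. In \S \ref{parind} we show that multiplication by curves raises the dimension at the cost of a single linear condition, namely vanishing at the point $(x,y) = (-1/3,-1)$. The examples are chosen so as to remove this condition.

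\subsection{Examples}\label{parex}

\begin{example}[Curves]\label{excurves}
Let $C$ be a curve of genus two. We have $t(\PP^1) = u$, $t(E) = (1+x)w$ and $t(C) = 1 + 2y + 3xy$. Therefore
$$r(C) - 2r(E) + r(\PP^1) = (0, xw).$$
It follows that $xw \in \cK_1^{\Z}$, and that $w$, $xw$ and $u$ belong to $\cT_1^{\Z}$.
\end{example}

\begin{example}[Projective spaces]\label{exproj}
By Bott's formula,
\begin{align*}
t(\PP^2) &= 1 + 8x + 10x^2,\\
t(\PP^3) &= 1 + 15x + 45x^2 + 35x^3,\\
t(\PP^4) &= 1 + 24x + 126x^2 + 224x^3 + 126x^4.
\end{align*}
Direct calculation gives
\begin{align*}
r(\PP^3) - 2r(\PP^1 \times \PP^2) + r((\PP^1)^3) &= \big(0,\, 2x(1+x)^2\big),\\
r(\PP^4) - r((\PP^2)^2) - r((\PP^1)^2 \times \PP^2) + r((\PP^1)^4) &= \big(0,\, x(1+x)^2(6 + 17x)\big).
\end{align*}
All these varieties are rational, and in each line the coefficients add up to zero. Hence $x(1+x)^2 \in \cB_3$ and $x(1+x)^2(6+17x) \in \cB_4$.
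\end{example}

\begin{example}[Hirzebruch surfaces]\label{exhirz}
The surfaces $\FF_0$, $\FF_2$ and $\FF_4$ are birational and deformation equivalent. For $e \geq 1$, the tangent bundle of $\FF_e$ has $h^0 = e+5$, $h^1 = e-1$ and $h^2 = 0$. The direct image of the anticanonical bundle on $\PP^1$ is $\cO(2+e) \oplus \cO(2) \oplus \cO(2-e)$. Since $t(\FF_0) = u^2$, we obtain
$$t(\FF_2) - t(\FF_0) = xw, \qquad t(\FF_4) - t(\FF_2) = xw(2+x).$$
Thus $xw$ and $x^2 w$ belong to each of $\cK_2^{\Z}$, $\cB_2$ and $\cD_2$.
\end{example}

\begin{example}[Obstructed surfaces]\label{exvakil}
By Vakil's theorem \cite[Theorem 1.1]{vakil}, every singularity of finite type over $\Z$ occurs, up to smooth factors, on the deformation space of a surface with very ample canonical bundle. Choose such a complex surface $S$ for the singularity $ab = 0$. The moduli stack of canonically polarized surfaces is a Deligne-Mumford stack, and its tangent space at any surface is the first cohomology group of the tangent bundle. A surface $S'$ corresponding to a nearby smooth point is thus deformation equivalent to $S$, and has $t^{1,1}(S') < t^{1,1}(S)$. Neither surface has nonzero vector fields and $\chi(T_S) = \chi(T_{S'})$, so also $t^{1,2}(S') < t^{1,2}(S)$.

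By Lemma \ref{lemupper}, it follows that $t(S) - t(S') = xw(a_0 + a_1 x + a_2 y)$ with $a_2 \neq 0$. Together with Example \ref{exhirz}, this shows that $\cD_2 = xwP_1^-$.
\end{example}

\begin{proposition}\label{propscroll}
The polynomial $xw(1+2x)$ belongs to each of $\cK_3^{\Z}$, $\cB_3$ and $\cD_3$.
\end{proposition}

\begin{proof}
Let $X = \PP(V)$ for the bundle $V = \cO(-1) \oplus \cO \oplus \cO(1)$ on $\PP^1$. Then $X$ is birational and deformation equivalent to $\PP^1 \times \PP^2$, whose polyvector bundles have no higher cohomology. Since the Euler characteristics agree, it suffices to show that the only nonzero numbers $t^{p,q}(X)$ with $q \geq 1$ are $t^{1,1} = 1$ and $t^{2,1} = 2$.

Let $H$ be the tautological class and $F$ the class of a fibre. The variety $X$ is toric, its invariant prime divisors $D_1, \dots, D_5$ have classes $H - F$, $H$, $H + F$, $F$, $F$, and $-K_X = 3H + 2F$. For $b \geq 0$ we have
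$$H^q(X, \cO(bH + cF)) = H^q(\PP^1, (\Sym^b V)(c)).$$
In particular, $\cO_X$ and $\cO(-K_X)$ have no higher cohomology. We use the Euler sequence \cite[Theorem 8.1.6]{CLS}
\begin{equation}\label{eqeuler}
0 \lra \Omega^1_X \lra \bigoplus_i \cO(-D_i) \lra \Pic(X) \otimes \cO_X \lra 0.
\end{equation}
Its dual shows that $H^q(X, T_X) \cong \bigoplus_i H^q(X, \cO(D_i))$ for $q \geq 1$. The only nonzero term on the right is $H^1(X, \cO(H - F)) \cong \C$.

For $\Lambda^2 T_X \cong \Omega^1_X(-K_X)$, we twist \eqref{eqeuler} by $-K_X$. The three bundles $\cO(2H + cF)$ with $c = 1, 2, 3$ have no higher cohomology, and each of the two copies of $\cO(3H + F)$ has $h^1 = 1$ and no other higher cohomology. It remains to see that
$$\bigoplus_i H^0(X, \cO(-K_X - D_i)) \lra \Pic(X) \otimes H^0(X, \cO(-K_X))$$
is surjective. In Cox coordinates $z_i$, this map is $(f_i)_i \longmapsto \sum_i [D_i] \otimes z_i f_i$. If $\mu$ is a monomial of class $-K_X$, the image contains $[D_i] \otimes \mu$ whenever $z_i$ divides $\mu$. These classes $[D_i]$ span $\Pic(X) \otimes \C \cong \C^2$, because $3H + 2F$ is not proportional to any $[D_i]$. This proves surjectivity.
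\end{proof}

\subsection{Raising the dimension}\label{parind}
For $g \in P_m$, put
$$\varepsilon_m(g) = (-3)^m g(-1/3, -1).$$
These functionals are multiplicative, and they take integer values on $P_m^{\Z}$. We have
\begin{equation}\label{eqeps}
\varepsilon_1(x) = 1, \qquad \varepsilon_2(1+2x) = 3, \qquad \varepsilon_2(t(\PP^2)) = -5, \qquad \varepsilon_3(t(\PP^3)) = 8.
\end{equation}

\begin{lemma}\label{lemstep}
Let $(W', W)$ be one of the pairs
\begin{enumerate}
\item $(P_{m-1}^{\Z}, P_m^{\Z})$ with $m \geq 1$;
\item $(P_{m-1,m-2}, P_{m,m-1})$ with $m \geq 2$;
\item $(P_{m-1}^-, P_m^-)$ with $m \geq 2$.
\end{enumerate}
Then $wW' + xwW' + uW' = \{ g \in W \,\,|\,\, \varepsilon_m(g) = 0 \}$.
\end{lemma}

\begin{proof}
The left hand side is clearly contained in the right hand side. In each case, inspection of monomials shows that $wW' + xwW'$ consists of all multiples of $w$ in $W$. Now let $g \in W$ with $\varepsilon_m(g) = 0$. Then $g(x,-1) = u g'$ for a polynomial $g'$ in $x$ of degree at most $m-1$, which in case (1) has integer coefficients by Gauss's lemma. In each case $g' \in W'$, and $g - ug'$ is a multiple of $w$ in $W$.
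\end{proof}

\begin{proposition}\label{propjumps}
\begin{enumerate}
\item For $n \geq 1$, we have $xw P^{\Z}_{n-1} \subseteq \cK^{\Z}_n$.
\item For $n \geq 1$, we have $xw P_{n-1,n-2} \subseteq \cB_n$.
\item For $n \geq 1$, we have $xw P^-_{n-1} = \cD_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We put $m = n-1$ and argue by induction on $m$.

(1) Let $I_m = \{ g \in P_m^{\Z} \,\,|\,\, xwg \in \cK^{\Z}_{m+1} \}$, so that $I_a \cT_b^{\Z} \subseteq I_{a+b}$. By Example \ref{excurves}, we have $I_0 = \Z$. Let $m \geq 1$. By induction, Example \ref{excurves} and Lemma \ref{lemstep}(1), the group $I_m$ contains the kernel of $\varepsilon_m$ on $P_m^{\Z}$. It thus suffices to show that $\varepsilon_m(I_m) = \Z$, for which we use \eqref{eqeps}. For $m = 1$, we have $x \in I_1$ by Example \ref{exhirz}. For $m = 2$, the group $I_2$ contains $1+2x$ by Proposition \ref{propscroll}, as well as $t(\PP^2)$. The values of $\varepsilon_2$ are $3$ and $-5$. For $m \geq 3$, the group $I_m$ contains $x^{m-2} t(\PP^2)$ and $x^{m-3} t(\PP^3)$, and the values of $\varepsilon_m$ are $-5$ and $8$.

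(2), (3) By Lemma \ref{lemupper}, it suffices in both cases to prove the inclusion from left to right. This is trivial for $m = 0$, and for $m = 1$ it follows from Examples \ref{exhirz} and \ref{exvakil}. Let $m \geq 2$. By induction, \eqref{eqideal} and Lemma \ref{lemstep}(2), (3), it is enough to find one $g \in P_{m,0}$ with $\varepsilon_m(g) \neq 0$ and $xwg \in \cB_{m+1} \cap \cD_{m+1}$. For $m = 2$ we take $g = 1+2x$. For $m \geq 3$ we take $g = t(\PP^2)$, using that $xw \in \cB_{m-1} \cap \cD_{m-1}$ by induction.
\end{proof}

\begin{proposition}\label{propchern}
For $n \geq 3$, we have $x(1+x)^2 P_{n-3,0} \subseteq \cB_n$. For $n \geq 5$, this space is contained in $\cK_{n-1}\cT_1 + \cK_3 \cT_{n-3}$.
\end{proposition}

\begin{proof}
The case $n = 3$ is in Example \ref{exproj}. Let $n \geq 4$. By induction, $u\cB_{n-1}$ contains $x(1+x)^2 g$ for every $g \in P_{n-3,0}$ with $g(-1/3) = 0$. We need one further $g$ with $g(-1/3) \neq 0$. For $n = 4$ we take $g = 6 + 17x$, again by Example \ref{exproj}. For $n \geq 5$ we take $g = t(Y)$, where $Y$ is a product of copies of $\PP^2$ and $\PP^3$ of total dimension $n-3$. Then $g(-1/3) \neq 0$ by \eqref{eqeps}, and $x(1+x)^2 g \in \cB_3 \cT_{n-3}$. This proves both statements.
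\end{proof}

\section{Relations and congruences}\label{parrel}

In this section we compute $\cR_n$, first rationally and then integrally.

\subsection{Linear relations}

\begin{proof}[Proof of Theorem \ref{thmrel}]
By Propositions \ref{propjumps}(1) and \ref{propchern}, we have $\cK_n = \cN_n$. Suppose $(h,f) \in P_n \oplus P_n$ satisfies \eqref{R1}--\eqref{R4}. By \S \ref{parhodge}, there is an element $(h,f') \in \cR_n$. Then $f - f' \in \cN_n = \cK_n$, whence $(h,f) \in \cR_n$. Thus $\cR_n$ is precisely the space defined by \eqref{R1}--\eqref{R4}, which is the first statement.

Let $n \geq 4$ and $f \in P_n$. We are to find $h \in \cH_n$ for which $(h,f)$ satisfies \eqref{R2}--\eqref{R4}. A suitable combination of the $\alpha^{n-j}\beta^j$ satisfies \eqref{R2}, and we may still add multiples of $\gamma^k \alpha^{n-2k}$ for $k = 1, 2$. On this polynomial, the sum $\sum (-1)^{p+q} h^{p,q}$ takes the value $2^{n-2k}$, and the sum $\sum (-1)^{p+q}(2p-n)^2 h^{p,q}$ takes the value $(n-2k)2^{n-2k}$. These two pairs of values are linearly independent, so we can arrange \eqref{R3} and \eqref{R4}. Hence $\cT_n = P_n$.
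\end{proof}

\begin{remark}
The bound $n \geq 4$ is sharp. For $n \leq 3$ there are only $n$ Chern numbers, so the $n+1$ numbers $\chi(\Lambda^p T_X)$ are linearly dependent.
\end{remark}

\begin{remark}\label{remnonlin}
Paulsen and Schreieder \cite{PS} showed that the Hodge numbers of varieties satisfy no polynomial relations beyond \eqref{R1} and $h^{0,0} = 1$. The corresponding statement fails for polyvector numbers in every dimension. If both $K_X^{-1}$ and $K_X^{\otimes 2}$ have nonzero sections, then $K_X$ is trivial. Consequently $t^{n,0}\, t^{n,n}\, (t^{n,0} - 1) = 0$ for all $X$.
\end{remark}

\subsection{Congruences}

\begin{theorem}\label{thmint}
Let $h, f \in P_n^{\Z}$ satisfy \eqref{R1} and \eqref{R2}. The following are equivalent:
\begin{enumerate}
\item We have $(h,f) \in \cR_n^{\Z}$.
\item There is $(h',f') \in \cR_n^{\Z}$ with $h'(x,-1) = h(x,-1)$ and $f'(x,-1) = f(x,-1)$.
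\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from (2) to (1) needs proof. After subtracting $(h',f')$, we may assume that $h$ and $f$ vanish for $y = -1$. By \S \ref{parhodge}(ii), $h$ is the first component of an element of $r(E)\cR^{\Z}_{n-1}$. The second component of this element is divisible by $w$, since $t(E)$ is. After subtracting it, we have $h = 0$ and $f(x,-1) = 0$, and \eqref{R2} gives $f(0,y) = 0$. Thus $f \in xwP^{\Z}_{n-1}$, and we conclude by Proposition \ref{propjumps}(1).
\end{proof}

\section{Invariants}\label{parinv}

In this section we prove the three parts of Theorem \ref{thminv}. We view $L$ as a linear functional on $\cR_n$. A functional which vanishes on the common kernel of finitely many functionals is a combination of them, so it suffices to compare kernels.

\subsection{Birational invariants}

\begin{proof}[Proof of Theorem \ref{thminv}(1)]
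The numbers $h^{0,q} = \dim H^0(X, \Omega^q_X)$ and $t^{p,n} = \dim H^0(X, \Omega^p_X \otimes K_X)$ count sections of covariant tensor bundles, hence they are birational invariants. Conversely, let $(h,f) \in \cR_n$ lie in their common kernel, i.e.\ $h(0,y) = 0$ and $f \in P_{n,n-1}$. We show that $(h,f) \in \Bir_n$.

By \S \ref{parhodge}(i), we have $h \in \gamma \cH_{n-2}$. Since $\gamma = h(\FF_1) - h(\PP^2)$, some element of $\Bir_n$ has first component $h$. This element lies in the common kernel as well. After subtracting it, we may assume $h = 0$. Then $f$ belongs to
$$\cN_n \cap P_{n,n-1} = xwP_{n-1,n-2} \oplus x(1+x)^2 P_{n-3,0},$$
which is contained in $\cB_n$ by Propositions \ref{propjumps}(2) and \ref{propchern}.
\end{proof}

\subsection{Deformation invariants}

\begin{proof}[Proof of Theorem \ref{thminv}(2)]
The listed numbers are deformation invariants, the last one by \cite{siu}. Their common kernel in $\cR_n$ consists of the pairs $(0,f)$ with $f \in xwP^-_{n-1}$. By Proposition \ref{propjumps}(3), all such $f$ lie in $\cD_n$.
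\end{proof}

\subsection{Topological invariants}
We first remove the plurigenus. For this we multiply h-cobordant surfaces with curves, a device used by Kotschick for Chern numbers \cite{kotschick}.

\begin{lemma}\label{lembarlow}
For $n \geq 3$, there are two $n$-dimensional varieties which are orientation preservingly diffeomorphic and have the same Hodge and Chern numbers, but different values of $t^{n,n}$.
\end{lemma}

\begin{proof}
Let $S$ be Barlow's surface \cite{barlow}, which is simply connected, minimal and of general type, with $p_g = 0$ and $K_S^2 = 1$. Let $S'$ be a blow-up of $\PP^2$ in eight points. The two surfaces have the same Hodge and Chern numbers, and their second plurigenera are $2$ and $0$. Both intersection forms are unimodular of type $(1,8)$, hence odd and isomorphic. By Wall's theorem \cite{wall}, there is a smooth oriented h-cobordism between $S$ and $S'$.

Put $Y = C^{n-2}$ with $C$ of genus two. The h-cobordism is simply connected, so it has trivial Whitehead torsion, and so does its product with $Y$. Since $2n \geq 6$, the s-cobordism theorem yields an orientation preserving diffeomorphism $S \times Y \cong S' \times Y$. These products have the same Hodge and Chern numbers, and their second plurigenera are $2 \cdot 3^{n-2}$ and $0$.
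\end{proof}

\begin{lemma}\label{lempont}
For $n = 4$, every Pontryagin number is a combination of polyvector numbers. For $n \neq 4$, a Pontryagin number which is a combination of Hodge and polyvector numbers is a multiple of the signature.
\end{lemma}

\begin{proof}
For $n = 4$, the five numbers $\chi(\Lambda^p T_X)$ are independent by Theorem \ref{thmrel}, so they span the five-dimensional space of Chern numbers. For $n$ odd or $n = 2$, there is nothing to prove.

Let $n \geq 6$ be even, and let $\pi$ be a Pontryagin number which defines a functional on $\cR_n$. It is a deformation invariant, and it vanishes on every product with a factor of odd complex dimension. We claim that $\pi(0,f) = 0$ for all $f \in \cK_n = \cN_n$. We have
$$\cN_n = xwP^-_{n-1} \oplus \Q \cdot (xw)^n \oplus x(1+x)^2 P_{n-3,0}.$$
The first summand is $\cD_n$. The second comes from products of curves, by Example \ref{excurves}. The third comes from products with a factor of dimension one or three, by Proposition \ref{propchern}. This proves the claim.

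Hence $\pi$ is a functional on $\cH_n$. As $\alpha$ and $\beta$ are combinations of Hodge polynomials of curves, $\pi$ vanishes on $\alpha \cH_{n-1} + \beta \cH_{n-1}$. By Theorem \ref{thmKS}(1), this subspace has codimension one. The signature, which is a combination of Hodge numbers by the Hodge index theorem, is a nonzero functional vanishing on the same subspace. So $\pi$ is a multiple of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thminv}(3)]
Betti numbers and the signature are oriented homeomorphism invariants, and so are Pontryagin numbers by Novikov's theorem \cite{novikov}. Oriented homeomorphism invariants are oriented diffeomorphism invariants.

Suppose $L$ is an oriented diffeomorphism invariant. By Ehresmann's theorem it is a deformation invariant. By part (2), we can write $L = L' + c\, t^{n,n}$ for a combination $L'$ of Hodge and Chern numbers. Lemma \ref{lembarlow} shows that $c = 0$. By Theorem \ref{thmKS}(2), $L$ is then the sum of a combination of Betti numbers and a Pontryagin number $\pi$. Since Betti numbers are sums of Hodge numbers, $\pi$ is a combination of Hodge and polyvector numbers, and we conclude by Lemma \ref{lempont}.
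\end{proof}

\section{Hochschild homology and cohomology}\label{parhoch}

In this section we restrict our attention to the numbers $\hh^i$ for $0 \leq i \leq 2n$ and $\hh_j$ for $-n \leq j \leq n$. Note that $\hh^0 = h^{0,0}$ and $\hh^{2n} = t^{n,n}$, and that \eqref{R3} reads
\begin{equation}\label{eqhappel}
\sum_i (-1)^i \hh^i = (-1)^n \sum_j (-1)^j \hh_j.
\end{equation}

\begin{corollary}
Let $n \geq 2$, and let $L = \sum_i a_i \hh^i + \sum_j b_j \hh_j$.
\begin{enumerate}
\item $L$ vanishes on all $n$-dimensional varieties if and only if it is a combination of the relation \eqref{eqhappel} and the relations $\hh_j = \hh_{-j}$.
\item $L$ is a deformation invariant if and only if it is a combination of $\hh^0$, $\hh^{2n}$ and the $\hh_j$.
\item $L$ is a birational invariant if and only if it is a combination of $\hh^0$, $\hh^{2n}$, $\hh_n$ and $\hh_{n-1}$.
\item For $n \geq 3$, $L$ is an oriented diffeomorphism invariant if and only if it is a combination of $\hh^0$, $\sum_j \hh_j$ and $\sum_j (-1)^j \hh_j$.
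\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are sufficient. For (3), note that $\hh_n = h^{0,n}$ and $\hh_{n-1} = 2h^{0,n-1}$.

Conversely, in each of the four cases $L$ is a deformation invariant or a birational invariant. By Proposition \ref{propjumps}, it vanishes on $(0, x^p y^q w)$ for $1 \leq p \leq n$ and $0 \leq q \leq n-2$. This means that $a_i + a_{i+1} = 0$ for $1 \leq i \leq 2n-2$. After subtracting a multiple of \eqref{eqhappel}, we may thus assume that
$$L = a\, \hh^0 + c\, \hh^{2n} + \sum_j b_j \hh_j.$$
This proves (2).

The numbers $\hh_j$ are the coefficients of the Laurent polynomial $h(s, s^{-1})$. This substitution sends $\alpha, \beta, \gamma$ to $2, \sigma, 1$, where $\sigma = s + s^{-1}$. It therefore maps $\cH_n$ onto the space of polynomials in $\sigma$ of degree at most $n$. Let $\lambda$ be the functional on this space given by $\sum_j b_j \hh_j$.

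(1) Evaluation on $(0,(xw)^n)$ gives $c = 0$. The element $\alpha^n - 4\gamma\alpha^{n-2}$ of $\cH_n$ has $h^{0,0} = 1$ and all $\hh_j$ equal to zero, so $a = 0$. Hence $\lambda = 0$, that is, $b_j + b_{-j} = 0$ for all $j$.

(3) Since $\hh^0$ and $\hh^{2n}$ are birational invariants, so is $\sum_j b_j \hh_j$. It thus vanishes on $\gamma \cH_{n-2}$, so $\lambda$ vanishes on all polynomials in $\sigma$ of degree at most $n-2$. Hence $\lambda$ is a combination of $\hh_n$ and $\hh_{n-1}$.

(4) By Lemma \ref{lembarlow} we have $c = 0$, and by Theorem \ref{thminv}(3), $L$ is a combination of Betti and Pontryagin numbers. Consider the polynomials
$$(\beta^2 - 4\gamma)\alpha^i\beta^j = (x-y)^2 \alpha^i \beta^j, \qquad i + j = n-2 \geq 1.$$
They come from combinations of products with a curve as a factor, so the Pontryagin numbers vanish on them. They vanish for $x = y$, so the Betti numbers, and in particular $\hh^0$, vanish on them too. Hence $\lambda$ vanishes on all multiples of $\sigma^2 - 4$ of degree at most $n$. It is therefore a combination of the evaluations at $s = 1$ and $s = -1$, which are $\sum_j \hh_j$ and $\sum_j (-1)^j \hh_j$.
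\end{proof}

\end{document}
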